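\documentclass{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\Vol}{Vol}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Sphere averages in free abelian groups are Riemann sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Duchin, Leli\`evre and Mooney showed that large spheres in any word metric on $\Z^d$ are distributed according to cone measure on the boundary of the convex hull of the generators. We give a short proof that is the same in every rank. It rests on the fact that a nonincreasing function $\N^d\to\N$ is constant beyond some point. This makes a sphere, apart from a set of lower order, a disjoint union of regular grids, so that a sphere average is a Riemann sum. The proof also yields the error term originally stated, under hypotheses that we show cannot be omitted.
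\end{abstract}

\maketitle

\section{Introduction}

What does a typical element of length $n$ look like in a finitely generated group? One way to make the question precise is to average a function over the sphere of radius $n$ in the Cayley graph and let $n$ grow. In $\Z^d$, averages over balls are easy to find, because a rescaled ball fills out a polytope evenly. A sphere is only as large as the error in that approximation, so it needs a separate argument. Duchin, Leli\`evre and Mooney \cite{dlm} found the distribution of spheres for every generating set. Our purpose is to reach their theorem by a shorter route.

Fix a finite generating set $S=-S$ of $\Z^d$. Write $|x|$ for word length, and $S_n$ and $B_n$ for the sphere and ball of radius $n$ about $0$. Let $Q\subset\R^d$ be the convex hull of $S$, with boundary $L$ and volume $V$, and let $\|\cdot\|$ be the norm with unit ball $Q$. \emph{Cone measure} is the probability measure on $L$ given by
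$$\mu(\tau)=\Vol(\hat\tau)/V,\qquad\text{where }\hat\tau=\{ay: 0\le a\le1,\ y\in\tau\}.$$
A function $g:\R^d\to\R$ is \emph{homogeneous of order $k$} if $g(ax)=a^kg(x)$ for $a>0$. For $f:\Z^d\to\R$, we write $f\sim g$ if for each $\epsilon>0$ we have $|f-g|\le\epsilon|g|$ at all but finitely many lattice points.

As in any Riemann sum, the error is governed by oscillation. If $g$ is bounded on $L$, let $\omega_g(y,\delta)$ be the difference between its supremum and infimum on $\{z\in L:\|z-y\|<\delta\}$. This is lower semicontinuous in $y$, and we put
$$\Omega_g(\delta)=\int_L\omega_g(y,\delta)\,d\mu(y).$$
If $g|_L$ is \emph{Riemann integrable}, that is, bounded and continuous $\mu$-almost everywhere, then $\Omega_g(\delta)\to0$ as $\delta\to0$ by bounded convergence. If $g|_L$ is Lipschitz, then $\Omega_g(\delta)=O(\delta)$.

\begin{theorem}[Sphere averages]\label{main}
Let $g$ be homogeneous of order $k\in\R$, and bounded and measurable on $L$. Put $v_{g,S}=\int_Lg\,d\mu$. For every $f:\Z^d\to\R$, as $n\to\infty$,
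\begin{equation}\label{estimate}
\Bigl|\frac1{\#S_n}\sum_{x\in S_n}f(x)-v_{g,S}\,n^k\Bigr|
\le\max_{S_n}|f-g|+n^k\,\Omega_g(C/n)+O(n^{k-1}),
\end{equation}
where $C$ depends only on $S$. In particular, the average of $f$ over $S_n$ equals
\begin{enumerate}
\item[(a)] $v_{g,S}\,n^k+o(n^k)$, if $f\sim g$ and $g|_L$ is Riemann integrable;
\item[(b)] $v_{g,S}\,n^k+O(n^{k-1})$, if $f=g+O(\|x\|^{k-1})$ and $\Omega_g(\delta)=O(\delta)$.
\end{enumerate}
\end{theorem}

The wording differs from \cite[Theorem~1.1]{dlm}, which asserts the error $O(n^{k-1})$ assuming only that $f\sim g$. Read literally, that assertion is false, as we show in \S\ref{problem}. The argument in \cite{dlm} addresses the limit in (a), and it uses continuity of $g$ tacitly when it appeals to weak convergence. Part (b) supplies the stated error term. It covers powers of word length, indicators of polyhedral cones, and, for $k\ge1$, every $f$ within a bounded amount of a homogeneous function that is Lipschitz on $L$.

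The proof in \cite{dlm} compares word length with the norm by a tiling argument and then puts geodesic spellings in a normal form. With that form, it matches most of the sphere to the lattice points of an annulus. Those points are counted by Pick's theorem in rank two, and by Ehrhart polynomials and hyperplane slices in higher rank.

We need none of these steps. Take the cone over a simplex of $L$, and split its lattice points into cosets of the lattice spanned by the vertices. On each coset, word length minus the sum of the coordinates is a nonincreasing function $\N^d\to\N$, so it is constant away from the walls. The sphere therefore meets each coset in a regular grid, apart from a few points. Sections~\ref{metric} and~\ref{measure} contain the whole proof. We then recover two further results of \cite{dlm} by summing over radii.

\begin{corollary}[Growth functions]\label{growth}
$\#S_n=dVn^{d-1}+O(n^{d-2})$ and $\#B_n=Vn^d+O(n^{d-1})$.
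\end{corollary}

\begin{corollary}[Spheres versus balls]\label{balls}
Under the hypotheses of Theorem~\ref{main}(a), with $k\ge0$, the average of $f$ over $B_n$ is $\frac d{d+k}v_{g,S}\,n^k+o(n^k)$.
\end{corollary}

\section{The sphere problem}\label{problem}

We first explain why the hypotheses in (a) and (b) are there. The following examples take place in $\Z^2$ with the standard generators, where word length and norm agree. In each of them $g$ is homogeneous and $f\sim g$.

\begin{example}[Slow approach of $f$ to $g$]
Take $g(x)=\|x\|$ and $f(x)=\|x\|+\|x\|^{1/2}$. The average over $S_n$ is $n+\sqrt n$, which is not $n+O(1)$.
\end{example}

\begin{example}[Discontinuous $g$]\label{rays}
Let $g$ be $2$ on the rays through nonzero lattice points and $1$ elsewhere, and take $f=g$. Here $k=0$ and $v_{g,S}=1$, but every sphere average is $2$.
\end{example}

\begin{example}[Continuous but rough $g$]
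Take $f(x)=g(x)=h(|x_1|/\|x\|)$, where
$$h(t)=2+\sum_{j\ge1}j^{-2}\cos(2^{j+1}\pi t).$$
Then $k=0$ and $v_{g,S}=2$, and the average over $S_n$ is $\frac1n\sum_{i=0}^{n-1}h(i/n)$. For $n=2^r$ this equals $2+\sum_{j\ge r}j^{-2}>2+1/\log_2n$, which is not $2+O(1/n)$.
\end{example}

The order of the error in (b) cannot be improved, even when $f=g$. For instance, in $\Z$ with generators $\pm1,\pm2$ we have $S_n=\pm\{2n-1,2n\}$, and the average of the norm is $n-\frac14$.

Our ingredients have a history. Lemma~\ref{length} is a form of Gomory's asymptotic theorem in integer programming \cite{gomory}: deep inside the cone of an optimal basis, the optimal value is a linear function plus a periodic one. Tiling a simplicial cone by parallelepipeds is the standard first step of Ehrhart theory \cite[Ch.~3]{br}. For iterated sumsets, minimal elements were used by Nathanson and Ruzsa \cite{nr}, and were combined with cosets of a vertex lattice by Curran and Goldmakher \cite{cg}; see also \cite{gsw}. The description in \cite{cg} of a sumset with simplicial convex hull as a union of translated grids is the closest precedent that we know for Lemma~\ref{count}. The untranslated grids appear in \cite{dlm} itself, as the words with simple spellings. The quantity $\Omega_g$ is an averaged modulus of continuity in the sense of \cite{sp}.

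Two by-products of the proof are also older. The bounded difference between word length and norm is due in greater generality to Burago \cite{burago}. Corollary~\ref{growth} follows from Khovanskii's theorem \cite{kh}, by which $\#B_n$ is eventually a polynomial with leading term $Vn^d$; this counts the points of a sphere without locating them. Our proof invokes none of these theorems. What we add is the observation that the coset decomposition gives the distribution of spheres directly, with a rate.

\section{The limit metric}\label{metric}

Let $\N=\{0,1,2,\dots\}$, and write $\Sigma t=t_1+\dots+t_d$ for $t\in\R^d$. Implied constants depend only on $S$, $k$ and $\sup_L|g|$. Every generator has norm at most $1$, so $\|x\|\le|x|$ on $\Z^d$.

Triangulate $L$ without adding vertices, so that all vertices belong to $S$. For a $(d-1)$-simplex $\sigma$ of the triangulation, let $A=A_\sigma$ be the integer matrix whose columns are its vertices. Since $\sigma$ lies in a facet of $Q$, the matrix $A$ is invertible and
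\begin{equation}\label{linear}
\|At\|=\Sigma t\qquad\text{for }t\in[0,\infty)^d.
\end{equation}
The \emph{sectors} $A_\sigma[0,\infty)^d$ cover $\R^d$ and have disjoint interiors.

The set $P_\sigma=\Z^d\cap A[0,1)^d$ contains one point from each coset of $A\Z^d$ in $\Z^d$, so
\begin{equation}\label{index}
\#P_\sigma=|\det A|=d!\,\Vol(\hat\sigma)=d!\,V\mu(\sigma).
\end{equation}
Taking integer parts of coordinates, we can write each lattice point of the sector uniquely as $p+Am$ with $p\in P_\sigma$ and $m\in\N^d$. We call $p+A\N^d$ the \emph{sheet} of $(\sigma,p)$. By \eqref{index} there are $d!\,V$ sheets in all.

\begin{lemma}[Word length on a sheet]\label{length}
There is an integer $K\ge d$ such that, on every sheet, the function
$$e(m)=|p+Am|-\Sigma m\qquad(m\in\N^d)$$
takes values in $\{0,\dots,K\}$ and equals a constant $c=c(\sigma,p)$ whenever all $m_i\ge K$. Moreover $\|x\|\le|x|\le\|x\|+K$ for all $x\in\Z^d$.
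\end{lemma}

\begin{proof}
For $x=p+Am$, equation \eqref{linear} gives $e(m)=\|p\|+(|x|-\|x\|)\ge0$. Raising $m_i$ by one adds a generator to $x$, which raises $|x|$ by at most one. So $e:\N^d\to\N$ is nonincreasing in each coordinate. It is therefore at most $e(0)$, and if it attains its minimum $c$ at $m^*$, then it equals $c$ whenever all $m_i\ge m_i^*$. Choose $K\ge d$ to exceed $e(0)$ and all $m_i^*$ for each of the finitely many sheets. Then also $|x|-\|x\|\le e(m)\le K$.
\end{proof}

\section{The limit measure}\label{measure}

To each sheet we attach the \emph{grid}
$$G_n(\sigma,p)=\{p+Am:\ m\in\N^d,\ \text{all }m_i\ge K,\ \Sigma m=n-c\}.$$

\begin{lemma}[Sphere counting]\label{count}
The grids are disjoint subsets of $S_n$, each with $n^{d-1}/(d-1)!+O(n^{d-2})$ points. Together they contain all but $O(n^{d-2})$ points of $S_n$. Hence $\#S_n=dVn^{d-1}+O(n^{d-2})$.
\end{lemma}

\begin{proof}
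The grids lie in $S_n$ by Lemma~\ref{length}. They are disjoint because each lies in the interior of its sector, and those in one sector lie in different cosets. For large $n$, a grid has $\binom{n-c-dK+d-1}{d-1}$ points, which is of the stated size.

A point $p+Am$ of $S_n$ that is not in the grid of its sheet has some $m_i<K$, and it has $n-K\le\Sigma m\le n$. If $d\ge2$, then $m$ is determined by $i$, $m_i$, $\Sigma m$ and $d-2$ further coordinates, so there are $O(n^{d-2})$ such points. If $d=1$, there are none once $n\ge2K$. The last claim follows because there are $d!\,V$ sheets.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Write $\bar x=x/\|x\|\in L$, and fix a grid $G=G_n(\sigma,p)$. To each point $x=p+Am$ of $G$ assign the cell
$$D_x=\bigl\{\tfrac1nAt:\ t\in\R^d,\ \Sigma t=n,\ m_i\le t_i<m_i+1\text{ for }i<d\bigr\}.$$
For such $t$, the number $t_d-m_d=c-\sum_{i<d}(t_i-m_i)$ lies in $[-K,K]$. Thus $t_d\ge0$, and $D_x\subseteq\sigma$. Also, for $y=\frac1nAt\in D_x$,
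\begin{equation}\label{close}
n\|\bar x-y\|\le\|n\bar x-x\|+\|p\|+\sum_{i=1}^d|t_i-m_i|\le K+d+(d-1+K)<4K.
\end{equation}

In the coordinates $t_1,\dots,t_{d-1}$, the simplex $\sigma$ has volume $n^{d-1}/(d-1)!$, and the cells are disjoint unit cubes. By Lemma~\ref{count}, they fill all but a fraction $O(1/n)$ of $\sigma$. Cone measure on $\sigma$ is a multiple of this volume, since all cones over subsets of $\sigma$ have the same height. So by \eqref{index},
$$\mu(D_x)=\frac{(d-1)!\,\mu(\sigma)}{n^{d-1}}=\frac{\#P_\sigma}{dVn^{d-1}}.$$
By \eqref{close}, we have $|g(\bar x)-g(y)|\le\omega_g(y,4K/n)$ for $y\in D_x$. Integrating over the cells gives
$$\Bigl|\frac{\#P_\sigma}{dVn^{d-1}}\sum_{x\in G}g(\bar x)-\int_\sigma g\,d\mu\Bigr|
\le\int_\sigma\omega_g(y,4K/n)\,d\mu(y)+O(1/n).$$

Now average over $p\in P_\sigma$ and sum over $\sigma$. Every point of every grid then has weight $1/(dVn^{d-1})$. Since $g$ is bounded on $L$, Lemma~\ref{count} lets us include the remaining points of $S_n$, and change the weight to $1/\#S_n$, at a cost of $O(1/n)$. Hence
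$$\Bigl|\frac1{\#S_n}\sum_{x\in S_n}g(\bar x)-v_{g,S}\Bigr|\le\Omega_g(4K/n)+O(1/n).$$
On $S_n$ we have $n-K\le\|x\|\le n$, so $g(x)=\|x\|^kg(\bar x)=n^kg(\bar x)+O(n^{k-1})$. This proves \eqref{estimate} with $C=4K$. The first two terms on its right side are $o(n^k)$ in case (a) and $O(n^{k-1})$ in case (b).
\end{proof}

\section{Applications}

\subsection{Spheres versus balls}

The first formula of Corollary~\ref{growth} is part of Lemma~\ref{count}, and the second follows by summing it. (When $d=1$, the error in the first formula is an integer tending to zero, so it eventually vanishes.)

Under the hypotheses of Corollary~\ref{balls}, the sum of $f$ over $S_j$ is $(dVv_{g,S}+o(1))\,j^{d+k-1}$. Adding these for $j\le n$ gives $\bigl(\frac d{d+k}Vv_{g,S}+o(1)\bigr)n^{d+k}$, and division by $\#B_n$ proves the corollary. Under the hypotheses of (b), the same calculation gives the error $O(n^{k-1})$ whenever $d+k>1$.

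\subsection{Asymptotic density}

Suppose the boundary of $\tau$ in $L$ has measure zero. By (a), the proportion of $S_n$ lying in the cone over $\tau$ tends to $\mu(\tau)$. The convergence does not extend to all measurable $\tau$, as is claimed in \cite[Theorem~4.1]{dlm}: the rays of Example~\ref{rays} carry every sphere but meet $L$ in a null set. For polyhedral cones there is a rate.

\begin{corollary}[Counting in cones]
If $W\subseteq\R^d$ is a polyhedral cone with apex $0$, then
$$\#(S_n\cap W)=d\,\Vol(Q\cap W)\,n^{d-1}+O(n^{d-2}),$$
with implied constant depending on $S$ and $W$.
\end{corollary}

\begin{proof}
Let $f=g$ be the indicator of $W$. Then $\omega_g(y,\delta)$ vanishes unless $y$ is within $\delta$ of one of the finitely many hyperplanes bounding $W$. The segments from $0$ to such points $y$ lie in finitely many slabs of $Q$, each of volume $O(\delta)$. So $\Omega_g(\delta)=O(\delta)$, and we apply (b) and Corollary~\ref{growth}.
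\end{proof}

\subsection{Sprawl}

For $x\in S_n$ we have $\|x/n-\bar x\|\le K/n$. Applied to continuous functions of order $0$, part (a) therefore shows that the uniform probability measure on $\frac1nS_n$ converges weakly to $\mu$ on the compact set $Q$. The product measures then converge to $\mu\times\mu$. Since $|x-y|=\|x-y\|+O(1)$, we recover the formula of \cite{dlm} for the sprawl of $(\Z^d,S)$:
$$\lim_{n\to\infty}\frac1{(\#S_n)^2}\sum_{x,y\in S_n}\frac{|x-y|}n=\int_{L\times L}\|x-y\|\,d\mu(x)\,d\mu(y).$$

\begin{thebibliography}{9}

\bibitem{br} M.~Beck and S.~Robins, \emph{Computing the Continuous Discretely}, Springer, 2007.

\bibitem{burago} D.~Burago, \emph{Periodic metrics}, Adv. Soviet Math. \textbf{9} (1992), 205--210.

\bibitem{cg} M.~J. Curran and L.~Goldmakher, \emph{Khovanskii's theorem and effective results on sumset structure}, Discrete Analysis 2021, Paper No.~27; arXiv:2009.02140.

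\bibitem{dlm} M.~Duchin, S.~Leli\`evre and C.~Mooney, \emph{The geometry of spheres in free abelian groups}, arXiv:1004.0053 (2010). Our comments and theorem numbers refer to this preprint.

\bibitem{gomory} R.~E. Gomory, \emph{On the relation between integer and noninteger solutions to linear programs}, Proc. Nat. Acad. Sci. U.S.A. \textbf{53} (1965), 260--265.

\bibitem{gsw} A.~Granville, G.~Shakan and A.~Walker, \emph{Effective results on the size and structure of sumsets}, arXiv:2105.09181.

\bibitem{kh} A.~G. Khovanskii, \emph{Newton polyhedron, Hilbert polynomial, and sums of finite sets}, Funct. Anal. Appl. \textbf{26} (1992), 276--281.

\bibitem{nr} M.~B. Nathanson and I.~Z. Ruzsa, \emph{Polynomial growth of sumsets in abelian semigroups}, J. Th\'eor. Nombres Bordeaux \textbf{14} (2002), 553--560.

\bibitem{sp} B.~Sendov and V.~A. Popov, \emph{The Averaged Moduli of Smoothness}, Wiley, 1988.

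\end{thebibliography}

\end{document}
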